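\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\renewcommand{\phi}{\varphi}
\newcommand{\co}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{theorem}[Thm]{Theorem}
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{proposition}[Thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\sloppy

\title[Shift-invariant spaces with an Avdonin-type criterion]
{Classification of the shift-invariant spaces with an Avdonin-type
criterion for complete interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all shift-invariant spaces with a continuous, exponentially decaying
generator whose complete interpolating sequences are determined by averaged
displacements. They form two families. One consists of deformations of the
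Gaussian space. The other is built on complex conjugation and gives new
windows with maximal Gabor frame set.
\end{abstract}

\maketitle

\section{Main results}

By a {\it generator} we mean a continuous function $g:\R\to\co$ with
$|g(x)|\le Ce^{-\eps|x|}$ for some $C,\eps>0$, such that
$\|f\|_{L^2(\R)}\asymp\|(c_n)\|_{\ell^2}$ on the space
$$
V^2(g)=\Big\{f(x)=\sum_{n\in\Z}c_ng(x-n):\ (c_n)\in\ell^2(\Z)\Big\}.
$$
A set $\Lambda\subset\R$ is a {\it complete interpolating sequence} for
$V^2(g)$ if the matrix $J_\Lambda=(g(\lambda-n))$ defines an isomorphism of
$\ell^2(\Z)$ onto $\ell^2(\Lambda)$.

Call a sequence $\{\lambda_n\}_{n\in\Z}$ {\it regular} if
$\inf(\lambda_{n+1}-\lambda_n)>0$ and $\sup|\lambda_n-n|<\infty$. A {\it gauge}
is a continuous function $\phi:\R\to\R$ with $\phi(x+1)=\phi(x)+1$. We say that
$\Lambda$ is an {\it Avdonin sequence for $\phi$} if it has a regular
enumeration such that, for some $N\ge1$,
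\begin{equation}
\label{avd}
\sup_{n\in\Z}\frac1N\Big|\sum_{k=n+1}^{n+N}\big(\phi(\lambda_k)-k\big)\Big|<\frac12 .
\end{equation}
With $\phi(x)=x$ and the constant $1/4$, this is Avdonin's sufficient condition
for the Paley--Wiener space \cite{avd}.

Baranov, Belov and Gr\"ochenig \cite{bbg} proved that for a Gaussian
$e^{-cx^2}$, ${\rm Re}\,c>0$, the complete interpolating sequences are exactly
the Avdonin sequences for $\phi(x)=x$. They asked for results of this kind for
other generators, with a view to Gabor frames. Baranov and Belov \cite{bb}
obtained the same description, up to a translation, for the secant-type
functions $(e^{a_1x}+e^{-a_2x})^{-1}$. For an arbitrary totally positive
generator, de Dios Pont, Gr\"ochenig, Liehr, Shafkulovska and Taylor
\cite{dglst} proved a sharp sufficient condition of Kadets type and settled the
frame set conjecture.

We determine all generators for which a description by averages exists. We do
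not prescribe the form of the description. Let us say that $V^2(g)$ is
{\it governed by the averages of $\phi$} if it has at least one complete
interpolating sequence and if any two regular sequences with
\begin{equation}
\label{equiv}
\sup_{m<n}\Big|\sum_{k=m}^{n}\big(\phi(\lambda_k)-\phi(\lambda_k')\big)\Big|<\infty
\end{equation}
are either both complete interpolating or both not.

Throughout, $\sigma:\co\to\co$ is the identity or complex conjugation. A
{\it model generator} is a continuous function $G$ without zeros on $\R$ such that
\begin{equation}
\label{model}
G(x-1)=\eta(x)\,\sigma\big(G(x)\big),\qquad \eta(x+1)=q\,\eta(x),\qquad |q|>1,
\end{equation}
for some function $\eta$ and some $q\in\co$, where one of the following holds:
\begin{itemize}
\item {\it straight case}: $\sigma(z)=z$ and $\eta$ is one-to-one;
\item {\it twisted case}: $\sigma(z)=\bar z$ and $|\eta|$ is one-to-one.
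\end{itemize}
Define $a>0$ and a gauge $\phi_G$ by $|q|=e^{2a}$ and $|\eta|=e^{a(2\phi_G-1)}$.
Then $|G|e^{a\phi_G^2}$ is $1$-periodic. Complex Gaussians are straight, and so
is $e^{-a(x+i\psi(x))^2}$ for every real continuous $\psi$ of period $1$. The
function $e^{-ax^2+i\psi(x)}$ is twisted for every real continuous $\psi$ of
period $2$. In these examples $\phi_G(x)=x$.

\begin{theorem}
\label{main}
For a generator $g$ and a gauge $\phi$ the following are equivalent.
\begin{enumerate}
\item[(i)] $V^2(g)$ is governed by the averages of $\phi$.
\item[(ii)] There is $\tau\in\R$ such that the complete interpolating sequences
for $V^2(g)$ are exactly the Avdonin sequences for $\phi-\tau$.
\item[(iii)] $V^2(g)=V^2(G)$ for a model generator $G$ such that $\phi-\phi_G$
is constant.
\end{enumerate}
In this case one can take $\tau=\phi-\phi_G$.
\end{theorem}

Thus any criterion in terms of averages must be \eqref{avd}, with the constant
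$1/2$. No smoothness or positivity of $g$ is assumed. For real generators the
list becomes short.

\begin{theorem}
\label{real}
\begin{enumerate}
\item[(i)] For a real generator $g$, the space $V^2(g)$ is governed by the
averages of some gauge if and only if $V^2(g)=V^2(m\,e^{-a\phi^2})$, where
$a>0$, the function $m$ is positive, continuous and $1$-periodic, and $\phi$ is
a strictly increasing gauge.
\item[(ii)] A totally positive generator has this property if and only if, up to
a translation and a constant factor, it is $e^{-ax^2}$ or
$(e^{a_1x}+e^{-a_2x})^{-1}$ with $a,a_1,a_2>0$.
\end{enumerate}
\end{theorem}

So the results of \cite{bbg,bb} extend to no other totally positive function.
This remains true if one averages a continuous function of several consecutive
points (Proposition~\ref{range}).

The twisted case, on the other hand, has no counterpart in \cite{bbg,bb}. It
contains functions for which the description holds after every dilation, as it
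does for the Gaussian and the secant. Below $D^-$ is the lower Beurling density.

\begin{theorem}
\label{new}
Let $\beta\in\R$, $-1<\nu<1$ and
$$
g(x)=e^{\nu x}\,\frac{\sinh\big((1+i\beta)x\big)}{\sinh 2x}.
$$
\begin{enumerate}
\item[(i)] For every $a>0$ the complete interpolating sequences for
$V^2(g(a\,\cdot))$ are exactly the Avdonin sequences for $\phi(x)=x-\nu/2$.
\item[(ii)] For a separated set $\Lambda\subset\R$ and $\alpha>0$, the system
$\{e^{2\pi i\alpha kx}g(x-\lambda)\}_{k\in\Z,\,\lambda\in\Lambda}$ is a frame in
$L^2(\R)$ if and only if $D^-(\Lambda)>\alpha$.
\end{enumerate}
\end{theorem}

The value $\beta=0$ gives the real secant-type functions. For $\nu=0$ the
Fourier transform $\int g(x)e^{-i\xi x}dx$ is a multiple of
$(\cosh\frac{\pi\xi}2-i\sinh\frac{\pi\beta}2)^{-1}$. Hence each window
$(\cosh x+it)^{-1}$, $t\in\R$, generates a Gabor frame over every rectangular
lattice of density greater than one. For earlier results on rational functions
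of $e^x$ see \cite{uz}. A converse theorem of a different kind, for the density
criterion on arbitrary sets in the time-frequency plane, is due to Belov and
Mironov \cite{bm}.

In the straight case the implication (iii)$\Rightarrow$(ii) of
Theorem~\ref{main} is essentially the description of complete interpolating
sequences in small Fock spaces \cite{bdhk,bbg,bb}. Those proofs use analytic
functions, and we replace them by twisted polynomials, which cover both cases.
For (i)$\Rightarrow$(iii) we test the hypothesis on a lattice with widely spaced
defects. In the limit this produces an isometry of the plane, and the two cases
correspond to the two possible orientations of this isometry.
\medskip

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Model generators and twisted polynomials}

For $z\ne0$ and $n\in\Z$ define $z^{[n]}$ by $z^{[0]}=1$ and
$z^{[n+1]}=z\,\sigma(z^{[n]})$. In the straight case $z^{[n]}=z^n$, and we put
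$\rho(z,z')=|z-z'|$. In the twisted case
$$
z^{[2k]}=|z|^{2k},\qquad z^{[2k+1]}=z|z|^{2k},
$$
and we put $\rho(z,z')=\big||z|-|z'|\big|$. If $G$ has no zeros and satisfies
\eqref{model}, then $G(x-n-1)=q^{-n}\eta(x)\sigma(G(x-n))$. By induction,
\begin{equation}
\label{shifts}
G(x-n)=d_n\,G(x)\,z(x)^{[n]},\qquad z(x)=e^a\,\frac{G(x-1)}{G(x)},
\end{equation}
where $d_n$ are constants, $|d_n|=e^{-an^2}$, and $|z(x)|=e^{2a\phi_G(x)}$.

Linear combinations of the $z^{[n]}$ are the skew polynomials whose interpolation
theory was developed by Lam and Leroy \cite{lam,ll}. The recursion in the next
proof is their product formula.

\begin{lemma}
\label{poly}
Let $z_1,\dots,z_M\ne0$ and $\rho(z_j,z_k)>0$ for $j\ne k$. Then there is
$P(z)=\sum_{n=0}^Mp_nz^{[n]}$ with $|p_0|=\prod_k|z_k|$ and
$$
\prod_{k}\rho(z,z_k)\le|P(z)|\le\sum_n|p_n||z|^n\le\prod_k\big(|z|+|z_k|\big),
$$
which vanishes at all the points $z_k$.
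\end{lemma}

\begin{proof}
Put $P_0=1$ and
$$
P_k(z)=z\,\sigma(P_{k-1}(z))-b_kP_{k-1}(z),\qquad
b_k=z_k\,\frac{\sigma(P_{k-1}(z_k))}{P_{k-1}(z_k)}.
$$
Then $P_k$ vanishes at $z_1,\dots,z_k$. We have $|b_k|=|z_k|$, and $b_k=z_k$ in
the straight case. Hence $|P_k(z)|\ge\rho(z,z_k)|P_{k-1}(z)|$, which also shows
that $b_{k+1}$ is well defined. The statements about the coefficients of $P=P_M$
follow by induction from $z\,\sigma(z^{[n]})=z^{[n+1]}$.
\end{proof}

Let $Sf(x)=f(x-1)$. The next lemma allows us to recognize a model space from
another generator. It uses a theta function, as do the comparisons of the secant
with the Gaussian in \cite{js,bb}.

\begin{lemma}
\label{theta}
Let $\eta$ be continuous and without zeros, $\eta(x+1)=q\eta(x)$, $|q|>1$, and put
$Tf=\eta\,\sigma(f)$. Let $g$ be a continuous, exponentially decaying function
which does not vanish identically on any set $x+\Z$. If
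$$
S(g-Tg)=b\,(g-Tg),\qquad |q|^{-1}<|b|<1,
$$
then $V^2(g)=V^2(G)$ for a continuous function $G$ without zeros such that
$SG=-b\,TG$.
\end{lemma}

\begin{proof}
Define $w_k$, $k\in\Z$, by $w_0=b$ and $w_{k+1}=\sigma(qw_k)$. The function
$$
B(w)=\prod_{k\ge1}\Big(1-\frac w{w_k}\Big)\prod_{k\le0}\Big(1-\frac{w_k}w\Big)
=\sum_{n\in\Z}B_nw^n
$$
is analytic in $\co\setminus\{0\}$ and has no zeros on the unit circle. Hence
$G=B(S)g$ generates the same space as $g$. Since $\sigma(w_k)/q=w_{k-1}$, the
product formula gives $\sum\sigma(B_n)q^nw^n=-wB(w)/b$. Also $TS^n=q^nS^nT$ and
$B(S)(g-Tg)=B(b)(g-Tg)=0$. Therefore
$$
TG=-b^{-1}SB(S)Tg=-b^{-1}SB(S)g=-b^{-1}SG .
$$
All the series converge locally uniformly, because $B_n$ decays faster than any
exponential. If $G(x)=0$, then $G$ vanishes on $x+\Z$, and so does $g$. This was
excluded.
\end{proof}

We also need two general facts. Both proofs are standard.

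\begin{lemma}
\label{general}
Let $g$ be continuous with exponential decay and let $J_\Lambda$ be an
isomorphism. Then $\Lambda$ has a regular enumeration. Moreover, $J_{\Lambda'}$ is
an isomorphism for some regular sequence $\Lambda'$ which is periodic, that is,
$\lambda'_{j+N}=\lambda'_j+N$ for some $N\ge 1$.
\end{lemma}

\begin{proof}
The map $x\mapsto(g(x-n))_n\in\ell^2$ is uniformly continuous, so $\Lambda$ is
separated. The numbers $g(\lambda-n)(J_\Lambda^{-1})_{n\lambda}$ have sum $1$ over
$n$ and sum $1$ over $\lambda$. Hence, for an interval $I$,
$$
|{\rm card}\,(\Lambda\cap I)-{\rm card}\,(\Z\cap I)|\le
\|J_\Lambda^{-1}\|\sum|g(\lambda-n)|\le C,
$$
where we sum over the pairs $(\lambda,n)$ with exactly one member in $I$. Thus an
increasing enumeration is regular.

Fix a large $L$. By compactness there are $p$ and $N>L$ with
$|\lambda_{p+N+j}-\lambda_{p+j}-N|\le1/L$ for $|j|\le L$. Let $\Lambda'$ be the
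$N$-periodic sequence with $\lambda_j'=\lambda_j$ for $p\le j<p+N$. It is regular,
and every block of $L$ consecutive numbers $\lambda_j'-j$ is within $1/L$ of a
block of the numbers $\lambda_j-j$. So $\|J_{\Lambda'}c\|\gtrsim\|c\|$, uniformly
in large $L$, for $c$ supported by an interval of length $L/3$. Let $\chi_s$,
$s\in\Z$, be the translates of the $\ell^2$-normalized indicator of such an
interval. Then $\sum_s\chi_s^2=1$ and
$\sum_s|\chi_s(j)-\chi_s(n)|^2\lesssim|j-n|/L$. By Schur's test,
$\sum_s\|(J_{\Lambda'}\chi_s-\chi_sJ_{\Lambda'})c\|^2\lesssim\|c\|^2/L$. Hence
$J_{\Lambda'}$ is bounded below on $\ell^2$ when $L$ is large. The same argument
applies to its adjoint.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{main}: Sufficiency}
\label{suff}

Condition \eqref{avd} holds for some $N$ if and only if
\begin{equation}
\label{avd2}
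\Big|\sum_{k=m+1}^n(\phi(\lambda_k)-k)\Big|\le\delta(n-m)+C,\qquad m<n,
\end{equation}
for some $\delta<1/2$ and $C$. This property is preserved under \eqref{equiv},
and $x+\Z$ has it when $\phi(x)=0$. So (ii) implies (i).

We turn to (iii)$\Rightarrow$(ii). Let $G$ be a model generator. By
Lemma~\ref{general} we need only consider regular $\Lambda$. Put
$$
t_j=\phi_G(\lambda_j)=j+\delta_j,\qquad z_j=z(\lambda_j)=e^{2at_j}\omega_j,
\qquad|\omega_j|=1 .
$$
Then $\Delta=\sup|\delta_j|<\infty$. The function
$\rho(z(x),z(y))/\max(|z(x)|,|z(y)|)$ is continuous, positive for $x\ne y$,
invariant under $(x,y)\mapsto(x+1,y+1)$, and tends to $1$ as $|x-y|\to\infty$.
Hence there is $\gamma>0$ with
\begin{equation}
\label{sep}
\rho(z_j,z_k)\ge\gamma\max(|z_j|,|z_k|),\qquad j\ne k.
\end{equation}
By \eqref{shifts}, the matrix $J_\Lambda$ for $G$ differs by bounded invertible
diagonal factors from
$$
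A=\big(e^{-a(t_j-n)^2}\omega_j^{[n]}\big)_{j,n\in\Z}.
$$
We study $A$ for arbitrary $t_j,\omega_j$ with $\Delta<\infty$ and \eqref{sep}.
Implicit constants depend on $a,\gamma,\Delta$ only. Since
$\omega^{[p+n]}=\omega^{[p]}(\sigma^p\omega)^{[n]}$, a shift of the row or column
index gives a matrix of the same kind, up to unimodular factors in the rows.
Define $\Sigma_0=0$, $\Sigma_n-\Sigma_{n-1}=\delta_n$ and
$$
W(n,j)=\exp\big(-a|n-j|+2a(\Sigma_j-\Sigma_n)\big).
$$

{\it Claim 1. The section $(A_{jn})_{0\le j,n\le M}$ has an inverse $(c_{nj})$, and
for $0\le j,n\le M$}
$$
|c_{nj}|\lesssim W(n,j),\qquad|c_{0j}|\asymp W(0,j),\qquad
\Big(\sum_{k}|c_{kj}|^2\Big)^{1/2}\gtrsim W(n,j).
$$
We use the usual estimates of lacunary products, as in \cite{bl,bdhk}. Let
$z=e^{2at}\omega$ with $|\omega|=1$ and $|t-n|\le\Delta+1$. Products below are
taken over $0\le k\le M$, $k\ne j$. We have
\begin{equation}
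\label{lac}
\begin{aligned}
e^{-at^2}\prod\max(|z|,|z_k|)
&\asymp\exp\Big(-at^2+2a(n+1)t+2a\sum_{k=n+1}^Mt_k-2a\max(n,j)\Big)\\
&\asymp K_jW(n,j),
\end{aligned}
\end{equation}
where $K_j=\exp(aM(M+1)-aj+2a\Sigma_M-2a\Sigma_j)$. The sum
$\sum_ke^{-2a|t-t_k|}$ is bounded. So \eqref{lac} remains true with
$|z|+|z_k|$ in place of the maximum. It also remains true with $\rho(z,z_k)$, if
$z=z_j$ or if $|t-t_k|\gtrsim1$ for all $k$.

Let $P$ be given by Lemma~\ref{poly} for the points $z_k$, $k\ne j$. Then
$e^{-at_j^2}|P(z_j)|\asymp K_j$. Define $c_{nj}$ by
$$
\frac{e^{-at^2}P(z)}{e^{-at_j^2}P(z_j)}=\sum_{n=0}^Mc_{nj}\,e^{-a(t-n)^2}\omega^{[n]}.
$$
Taking $z=z_k$, we see that $(c_{nj})$ is the inverse of the section. The bound for
the coefficients in Lemma~\ref{poly}, with $t=n$, gives the first estimate. The
formula for $|p_0|$ gives the second. For the third, choose $t\in[n,n+1]$ with
$|t-t_k|\gtrsim1$ for all $k$. The left-hand side is then $\gtrsim W(n,j)$ in
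modulus, and we apply the Cauchy--Schwarz inequality to the right-hand side.
\medskip

{\it Claim 2. If $\Lambda$ is an Avdonin sequence for $\phi_G$, then $A$ is
invertible.} By \eqref{avd2}, $W(n,j)\le Ce^{-a(1-2\delta)|n-j|}$. By Claim 1, the
sections of $A$ over all intervals have uniformly bounded inverses. So $A$ and
$A^*$ are bounded below on finitely supported sequences, and hence on $\ell^2$.
\medskip

{\it Claim 3. Let $A$ be invertible, let $l\in\Z$, $|l|\le\Delta+2$, and put
$H(n)=\Sigma_n-(l+\frac12)n$. Then
$$
\min(H(p),H(p'))-C\le H(m)\le\max(H(p),H(p'))+C,\qquad p\le m\le p',
$$
where $C$ depends only on $a,\gamma,\Delta$ and a bound for $\|A^{-1}\|$.}
After a shift of the indices we have $l=0$, $p=0$, $p'=M$. Extend the row
$(c_{0j})_j$ by zeros. Its entries have size $W(0,j)=e^{2aH(j)}$, and its product
with $A$ equals $1,0,\dots,0$ at the places $0,\dots,M$. The function $H$ is
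Lipschitz and $A$ has Gaussian decay off the diagonal. So the rest of this product
has norm $\lesssim e^{2aH(0)}+e^{2aH(M)}$, and
$$
e^{2aH(m)}\lesssim\|A^{-1}\|\big(e^{2aH(0)}+e^{2aH(M)}\big).
$$
In the same way, applying $A$ to the column $(c_{nM})_n$ and using the first and
third estimates of Claim 1, we get
$W(m,M)\lesssim\|A^{-1}\|(W(0,M)+W(M,M))$. Since $W(n,M)=e^{2a(H(M)-H(n))}$, this is
the lower bound for $H(m)$.
\medskip

{\it Claim 4. If $A$ is invertible, then $\Lambda$ is an Avdonin sequence for
$\phi_G$.} There is $\eps\in(0,1)$ such that changing each $t_j$ by at most $\eps$,
with $\omega_j$ fixed, preserves \eqref{sep} with $\gamma/2$, keeps $A$ invertible
and at most doubles $\|A^{-1}\|$. Add $\pm\eps$ to $t_j$ for $m-N<j\le m$ and
$\mp\eps$ for $m<j\le m+N$. Claim 3 for these two perturbations gives
$$
\min_\pm H(m\pm N)+\eps N-C\le H(m)\le\max_\pm H(m\pm N)-\eps N+C .
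$$
For large $N$ it follows that $|H(m+N)-H(m)|\ge\eps N/2$ for all $m$ and $l$. In
other words, the averages $(\Sigma_{m+N}-\Sigma_m)/N$ stay at distance at least
$\eps/2$ from $\frac12+\Z$. Consecutive averages differ by at most
$2\Delta/N<\eps$. So they all lie within $(1-\eps)/2$ of a single integer, and a
shift of the enumeration gives \eqref{avd}.
\medskip

In particular, $J_{x+\Z}$ is invertible for all $x$ in an interval. Integrating in
$x$, we see that $\|f\|_{L^2}\asymp\|(c_n)\|_{\ell^2}$ on $V^2(G)$. Thus $G$ is a
generator, and $g$ and $G$ have the same complete interpolating sequences when
$V^2(g)=V^2(G)$. \qed
\medskip

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{main}: Necessity}
\label{nec}

Assume that $V^2(g)$ is governed by the averages of $\phi$. We prove (iii).
\medskip

{\bf Step 1. Normalization.} The {\it mean} of a regular $N$-periodic sequence is
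$$
\mu=\frac1N\sum_{j=1}^N(\phi(\lambda_j)-j)\pmod1 .
$$
Two periodic sequences with the same mean satisfy \eqref{equiv} after a shift of
the index. So each $\mu\in\R/\Z$ is either {\it good} (all periodic sequences with
this mean are complete interpolating) or {\it bad} (none is). Good means exist by
Lemma~\ref{general}.

The lattice $x+\Z$ has mean $\phi(x)$. It is complete interpolating if and only if
$Z(x,w)=\sum_ng(x+n)w^n$ has no zeros on $|w|=1$. Hence the bad means form a compact
set. This set is not empty: since $Z(x+1,w)=w^{-1}Z(x,w)$, the winding number of
$Z(x,\cdot)$ cannot be constant in $x$. The good means form an open set, so some
good mean differs from a bad one by a rational number. After translating the
variable and subtracting a constant from $\phi$, we may assume that
$$
\phi(0)=0,\qquad 0\text{ is good},\qquad
\theta_+\in(0,1)\text{ is rational and bad}.
$$
Put $\theta_-=1-\theta_+$. The function $\ell=Z(0,S)^{-1}g$ is a generator of
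$V^2(g)$ with $\ell(0)=1$ and $\ell(n)=0$ for $n\in\Z\setminus\{0\}$. It decays
exponentially because $1/Z(0,w)$ is analytic near the unit circle.

By \eqref{equiv}, moving finitely many points of $\Z$ to new distinct positions
gives a complete interpolating sequence. Hence $\ell(x)\ne0$ for $x\notin\Z$, and
evaluations at distinct points are linearly independent on $V^2(g)$. Put
$$
E={\rm span}\,\{S^{-1}\ell,\ \ell,\ S\ell\},\qquad
\Omega=(\R\setminus\Z)\cup\{-1,0,1\}.
$$
For the same reason,
\begin{equation}
\label{haar}
\text{evaluations at any three points of $\Omega$ are linearly independent on $E$.}
\end{equation}
For a pair $X=\{x,y\}$ of distinct points of $\Omega$, let $f_X$ be a nonzero
function in $E$ which vanishes on $X$. It is unique up to a factor.
\medskip

{\bf Step 2. An identity for moduli.} We show that there are linearly independent
functionals $\Phi_+,\Phi_-$ on $E$ and constants $C,\kappa>0$ such that
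\begin{equation}
\label{ident}
|\Phi_-(f_X)|=Ce^{\kappa(\phi(x)+\phi(y))}|\Phi_+(f_X)|\qquad
\text{for all }X=\{x,y\}.
\end{equation}

For $n\in\Z$ let $e_n\ne0$ be the functional $f\mapsto f(n+\frac12)$ on $E$, and put
$\langle n\rangle=\max(n/\theta_+,-n/\theta_-)$. Fix $\eps>0$ such that
$\|e_n\|e^{\eps\langle n\rangle}\to0$ as $|n|\to\infty$. Given $K$, let $n_*$
maximize this quantity over $\langle n\rangle\ge K$. Put $\alpha=\|e_{n_*}\|$ and
$n_\pm=\lceil\theta_\pm\langle n_*\rangle\rceil$. Then $n_*\in\{n_+,-n_-\}$ and
\begin{equation}
\label{dom}
\|e_{n_++k}\|\le\alpha e^{-\eps k},\qquad\|e_{-n_--k}\|\le\alpha e^{-\eps k},
\qquad k\ge0 .
\end{equation}
The number $\theta_-n_+-\theta_+n_-$ is bounded and, as $\theta_+$ is rational,
takes finitely many values. We let $K\to\infty$ along a subsequence on which it is
constant and on which the limits
$$
\Phi_+^k=\lim\alpha^{-1}e_{n_++k}\quad(k\ge0),\qquad\Phi_-=\lim\alpha^{-1}e_{-n_-}
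$$
exist. Put $\Phi_+=\Phi_+^0$. At least one of $\Phi_\pm$ has norm $1$, and
$\|\Phi_+^k\|\le e^{-\eps k}$. Finally, put
$$
s(X)=\phi(x)+\phi(y)+\phi(\tfrac12)+\theta_-n_+-\theta_+n_- .
$$

Take pairs $X_i=\{x_i,y_i\}$ and integers $k_i\ge0$, $1\le i\le R$, and extend them
$R$-periodically in $i$. We claim that
\begin{equation}
\label{prod}
\sum_{i=1}^R\big(s(X_i)+\theta_-k_i\big)=0\quad\Longrightarrow\quad
\prod_{i=1}^R|\Phi_+^{k_i}(f_{X_i})|=\prod_{i=1}^R|\Phi_-(f_{X_i})|.
\end{equation}
Let $p_0=0$ and $p_{i+1}=p_i+n_++n_-+k_i$. For each $i$ replace the points
$p_i-1,\,p_i,\,p_i+1$ of $\Z$ by
$$
p_i+x_i,\qquad p_i+y_i,\qquad\xi_i=p_i+n_++k_i+\tfrac12 .
$$
For large $K$ we obtain a regular sequence $\Lambda$ of period $p_R$. Its mean is
$$
\frac1{p_R}\sum_{i=1}^R\big(\phi(x_i)+\phi(y_i)+\phi(\tfrac12)+n_++k_i\big)
=\theta_++\frac1{p_R}\sum_{i=1}^R\big(s(X_i)+\theta_-k_i\big)=\theta_+ .
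$$
So $\Lambda$ is not complete interpolating. The functions of $V^2(g)$ which vanish
at the integers that were not moved are the sums $f=\sum_if_i(\cdot-p_i)$ with
$(f_i)\in\ell^2(\Z;E)$. Hence the operator
$$
(f_i)\mapsto\big(f(p_i+x_i),\ f(p_i+y_i),\ \alpha^{-1}f(\xi_i)\big)_i
$$
from $\ell^2(\Z;E)$ to $\ell^2(\Z;\co^3)$ is not invertible. By \eqref{dom}, the
contributions of $f_{i-j}$ and $f_{i+1+j}$, $j\ge1$, to the third coordinate are
given by functionals of norm at most $e^{-\eps j(n_++n_-)}$. Together with the decay
of $\ell$, this shows that our operators converge in norm to
$$
(f_i)\mapsto\big(f_i(x_i),\ f_i(y_i),\ \Phi_+^{k_i}(f_i)+\Phi_-(f_{i+1})\big)_i .
$$
So the limit is not invertible either. By \eqref{haar}, the same is true of the
periodic bidiagonal operator
$(c_i)\mapsto(c_i\Phi_+^{k_i}(f_{X_i})+c_{i+1}\Phi_-(f_{X_{i+1}}))$ on $\ell^2(\Z)$.
The determinant of its $R\times R$ symbol is
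$\prod\Phi_+^{k_i}(f_{X_i})\pm w\prod\Phi_-(f_{X_i})$. It must vanish for some
$|w|=1$, and \eqref{prod} follows.

Next we observe that, for any functional $\Phi\ne0$ on $E$,
\begin{equation}
\label{flex}
\text{every real number is $s(X')+s(X'')$ for some $X',X''$ with
$\Phi(f_{X'})\Phi(f_{X''})\ne0$.}
\end{equation}
Indeed, fix $x\in\Omega$ such that evaluation at $x$ is not proportional to $\Phi$.
By \eqref{haar}, $\Phi(f_{\{x,y\}})=0$ for at most one $y$. Since $\phi$ is onto, the
values $s(X)$ with $\Phi(f_X)\ne0$ omit at most countably many numbers. This gives
\eqref{flex}.

Apply \eqref{prod} with all $k_i=0$. By \eqref{flex}, if one of the numbers
$\Phi_\pm(f_X)$ is nonzero, then so is the other. Call such pairs {\it admissible}.
They exist, and for them we put $h(X)=\log|\Phi_-(f_X)/\Phi_+(f_X)|$. Then
$\sum s(X_i)=0$ implies $\sum h(X_i)=0$. By \eqref{flex}, the rule
$\sum s(X_i)\mapsto\sum h(X_i)$ is a well-defined additive function on $\R$. It is
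bounded on some interval: fix $x$ as above, and let $y$ run over a compact interval
of admissible values on which $\phi$ is not constant. So this function is linear,
and $h=\kappa s$ for some $\kappa\in\R$. This proves \eqref{ident}, since both sides
vanish for the remaining pairs.

Finally, fix an admissible $X$ and $k\ge1$. Choose admissible $X',X''$ with
$s(X)+s(X')+s(X'')=-\theta_-k$. By \eqref{prod} with $(k_1,k_2,k_3)=(k,0,0)$,
$$
|\Phi_+^k(f_X)|=e^{-\kappa\theta_-k}|\Phi_+(f_X)| .
$$
Since $\|\Phi_+^k\|\to0$, we have $\kappa>0$. In particular $h$ is not constant, so
$\Phi_+$ and $\Phi_-$ are linearly independent.
\medskip

{\bf Step 3. An isometry of the plane.} Complete $\Phi_-,\Phi_+$ to a basis
$\Phi_-,\Phi_0,\Phi_+$ of $E^*$, and let $f_-,f_0,f_+$ be the dual basis. The
coordinates of $f_X$ are proportional to the cross product of the vectors
$(f_-,f_0,f_+)(x)$ and $(f_-,f_0,f_+)(y)$. Put $r=e^{\kappa\phi}$, $u=f_+/f_0$ and
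$v=f_-/f_0$. By \eqref{haar}, $u$ and $v$ are defined on $\Omega$ except for at most
two points. After multiplying $f_+$ by a constant, we can write \eqref{ident} as
\begin{equation}
\label{uv}
|u(x)-u(y)|=r(x)\,r(y)\,|v(x)-v(y)| .
\end{equation}

Let $y\to-\infty$, so that $r(y)\to0$. If $u(y)\to\infty$ along a sequence, then also
$v(y)\to\infty$. Dividing \eqref{uv} for $x$ by \eqref{uv} for $x'$, we would get
$r(x)=r(x')$ for all $x,x'$, which is false. So $u(y)\to u_0\in\co$ along some
sequence. By \eqref{uv}, $r(y)|v(y)|$ has a limit $c$ along this sequence, and
$|u-u_0|=cr$. Here $c>0$, since $u$ is not constant. Letting $y\to+\infty$, we find
in the same way that $|v-v_0|=c'/r$ for some $v_0\in\co$. Clearly $c'=c$.

Replace $f_+$ by $(f_+-u_0f_0)/c$ and $f_-$ by $(f_--v_0f_0)/c$, and put
$z=f_0/f_-$. Then \eqref{uv} becomes
$$
|u(x)|=|z(x)|=r(x),\qquad|u(x)-u(y)|=|z(x)-z(y)| .
$$
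Thus $z(x)\mapsto u(x)$ extends to an isometry of $\co$ which fixes the origin. After
multiplying $f_+$ by a unimodular constant we have $u=\sigma(z)$, where $\sigma$ is
the identity or complex conjugation. By continuity $|f_+|=r|f_0|=r^2|f_-|$ on
$\Omega$, so by \eqref{haar} these functions have no zeros there. Define on $\Omega$
$$
\eta=f_0/\sigma(f_-),\qquad Tf=\eta\,\sigma(f).
$$
Then $|\eta|=r$, $Tf_-=f_0$ and $Tf_0=f_+$.
\medskip

{\bf Step 4. The model generator.} For $j=\pm1$ let $E_j=\{f\in E:f(j)=0\}$ and
$h_j=f_0-z(j)f_-$. Then $h_j$ and $Th_j=f_+-\sigma(z(j))f_0$ form a basis of $E_j$.
Since $\ell\in E_j$ and $|Th_j|=r|h_j|$, the function $h_j$ has no zeros outside $\Z$.

We have $SE_1=E_{-1}={\rm span}\,\{\ell,S\ell\}$. So $(Sh_1,STh_1)$ and
$(h_{-1},Th_{-1})$ are two bases of the same space. For each of them the quotient of
the second function by the first tends to $0$ at $-\infty$ and to $\infty$ at
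$+\infty$. The M\"obius map which relates the two quotients therefore fixes $0$ and
$\infty$. This means that $Sh_1=c_1h_{-1}$ and $STh_1=c_2Th_{-1}$ with $c_1c_2\ne0$.
Hence
$$
\eta(x+1)=q\,\eta(x),\qquad x\notin\Z,
$$
where $q=\sigma(c_1)/c_2$ and $|q|=e^\kappa>1$. As $\eta$ is continuous and nonzero on
$(-2,2)$, it extends to a continuous function on $\R$ without zeros.

Multiply $\eta$ by a constant so that $\eta(0)=1$, and write $h=h_{-1}$. Evaluating at
$0$ and $1$, we get
\begin{equation}
\label{two}
h=h(0)\ell+h(1)S\ell,\qquad Th=\sigma(h(0))\,\ell+q\,\sigma(h(1))\,S\ell .
\end{equation}
Here $h(0)h(1)\ne0$, because $h$ and $Th$ are linearly independent. Apply $T$ to the
first equality, use $TS=qST$, and compare with the second. We obtain
$$
S(\ell-T\ell)=b\,(\ell-T\ell),\qquad b=-\frac{\sigma(h(0))}{q\,\sigma(h(1))}.
$$
Let $x$ run over $\frac12+\Z$. By \eqref{two}, $|\ell(x-1)/\ell(x)|$ tends to $|b|$ as
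$x\to-\infty$ and to $|qb|$ as $x\to+\infty$. Since $\ell$ decays exponentially,
$|b|<1<|qb|$. By Lemma~\ref{theta}, $V^2(g)=V^2(G)$, where $G$ has no zeros and
satisfies \eqref{model} with $-b\eta$ in place of $\eta$. The difference
$\phi-\phi_G$ is constant, because $|\eta|=e^{\kappa\phi}$.

It remains to check injectivity. We use \eqref{shifts} and the linear independence of
point evaluations on $V^2(G)$. If $\sigma$ is the identity, evaluations at two points
with the same value of $\eta$ are proportional. So $\eta$ is one-to-one. If $\sigma$ is
conjugation, evaluations at points with the same value of $|\eta|$ span a space of
dimension at most two. So $\phi$ takes no value three times, and a gauge with this
property is strictly increasing. In both cases $G$ is a model generator. \qed
\medskip

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorems \ref{real} and \ref{new} and Remarks}

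\begin{proof}[Proof of Theorem \ref{real}]
(i) The function $me^{-a\phi^2}$ is a straight model generator. Conversely, let $g$ be
real. Then $\ell$, $\Phi_\pm$, $f_\pm$ and $f_0$ in Section~\ref{nec} can be taken
real, and $\sigma$ can be taken to be the identity. So $\eta$, $b$ and $G$ are real, and
we may assume that $G>0$. The function $SG/G=e^{a(2\phi_G-1)}$ is one-to-one. Hence
$\phi_G$ is strictly increasing and $G=me^{-a\phi_G^2}$.

(ii) The listed functions have the property by \cite{bbg,bb}. For the converse put
$\LL f(s)=\int f(x)e^{sx}dx$. By Schoenberg's theorem \cite{sch}, a totally positive
generator satisfies $\LL g=1/\Xi$ near the imaginary axis, where
$$
\Xi(s)=Ce^{-\gamma s^2+\nu s}\prod_j\Big(1-\frac s{s_j}\Big)e^{s/s_j},\qquad
\gamma\ge0,\quad\nu,s_j\in\R,\quad\sum s_j^{-2}<\infty .
$$
Let $G=me^{-a\phi^2}$ be as in (i). By construction $G=R(S)g$, with $R$ analytic near
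the unit circle. So the entire function $F=\Xi\cdot\LL G$ equals $R(e^s)$ near the
imaginary axis and has period $2\pi i$. Put $\vartheta(t)=\sum_ne^{-a(t+n)^2}$. The
$1$-periodic function
\begin{equation}
\label{per}
P(x,s)=\sum_nG(x+n)e^{s(x+n)}
=m(x)\,e^{s(x-\phi(x))+s^2/(4a)}\,\vartheta\Big(\phi(x)-\frac s{2a}\Big)
\end{equation}
has Fourier coefficients $\LL G(s-2\pi ik)$. For real $s$ we have $\LL G(s)>0$, and
$\Xi(s-2\pi ik)\ne0$ if $k\ne0$. By the periodicity of $F$, a real $s$ is a zero of
$\Xi$ of order at least $n$ if and only if $\partial_s^jP(x,s)$ is independent of $x$
for $0\le j<n$.
\smallskip

{\bf Case 1.} Suppose that $\Xi$ has at least three zeros, counted with multiplicity.
The second divided difference of $\log P(x,\cdot)$ at any three of them does not depend
on $x$. By \eqref{per}, that of $s\mapsto\log\vartheta(t-\frac s{2a})$ does not depend
on $t$. Jacobi's formula
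$\vartheta(t)=C\prod_{k\ge1}|1+e^{-(2k-1)\pi^2/a}e^{2\pi it}|^2$, $t\in\R$, shows that
the first Fourier coefficient of $\log\vartheta$ is not zero. Hence $e^{-i\pi s/a}$
agrees with an affine function $L(s)$ at the three zeros, with multiplicities. The
polynomial $|L(s)|^2-1$, $s\in\R$, has degree at most two and three zeros, so $L$ is
constant. Therefore all zeros of $\Xi$ are simple and congruent modulo $2a$.

Comparing \eqref{per} at two zeros, we see that $x-\phi(x)$ is constant. Then $P(x,s)$
is independent of $x$ for every $s\in s_1+2a\Z$. It follows that
$$
\Xi(s)=C'e^{-\gamma s^2+\nu's}\sin\frac{\pi(s-s_1)}{2a},\qquad
G=\frac{C''e^{-a\phi^2}}{\vartheta(\phi-\frac{s_1}{2a})}.
$$
Since $\vartheta$ has complex zeros, $G$ does not extend to an entire function. So
$\LL G=F/\Xi$ cannot have Gaussian decay on the imaginary axis, and $\gamma=0$. Let
$-a_2<0<a_1$ be consecutive zeros of $\Xi$. The transform of
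$(e^{a_1x}+e^{-a_2x})^{-1}$ is a multiple of $1/\sin\frac{\pi(s+a_2)}{a_1+a_2}$. So $g$
is a multiple of a translate of this function.
\smallskip

{\bf Case 2.} Suppose that $\Xi$ has one or two zeros. If $\gamma=0$, then $g$ solves a
linear differential equation with constant coefficients outside one point. The
restriction of $V^2(g)$ to a suitable interval is then finite-dimensional, which
contradicts the independence of point evaluations. So $\gamma>0$.

By \eqref{per}, $P(\cdot,s)\not\equiv0$ for every $s\in\co$. Hence $F$ vanishes only on
the sets $s_j+2\pi i\Z$, with the multiplicities of $s_j$. Since $F$ is periodic and of
finite order, $F(s)=Ce^{ns}\prod_j(e^{s-s_j}-1)$ by Hadamard's theorem. Now
$\LL G=F/\Xi$ shows that $G$ is the convolution of $e^{-x^2/(4\gamma)}$ with a
nonnegative integrable function of compact support. Then $\log G(x)+x^2/(4\gamma)$ is
strictly convex and is $O(|x|)$ at infinity. This is impossible, because on $\Z$ it
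coincides with a polynomial of degree at most two.
\smallskip

In the remaining case $\Xi$ has no zeros, and $g$ is a Gaussian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{new}]
(i) With $c=1+\nu-i\beta$ we have
$$
g(x)=\frac{e^{(2+\bar c)x}-e^{cx}}{e^{4x}-1},\qquad\text{and so}\qquad
g(x)+e^{2x}\,\overline{g(x)}=e^{cx}.
$$
In particular, $g$ has no zeros. Apply Lemma~\ref{theta} to $g(a\,\cdot)$ with
$\sigma(z)=\bar z$, $\eta(x)=-e^{2ax}$ and $b=e^{-ac}$. We get
$G(x-1)=e^{a(2x-c)}\overline{G(x)}$. This is a twisted model generator with
$\phi_G(x)=x-\nu/2$, and Section~\ref{suff} applies.

(ii) A dilation reduces the statement to $\alpha=1$ and the window $g(a\,\cdot)$. By
\cite[Theorem 2.3]{grs}, the system is then a frame if every set $x-\Lambda$, $x\in\R$,
is sampling for $V^2(g(a\,\cdot))$. By \cite[Theorem 1.1(i)]{bbg}, a separated set of
lower density greater than one contains a complete interpolating sequence for the
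Gaussian, that is, an Avdonin sequence for the gauge $x$. We apply this to
$x-\nu/2-\Lambda$ and use (i). Conversely, a Gabor frame with a Schwartz window has
lower density strictly greater than one \cite{afk,gor}.
\end{proof}

For real generators nothing is gained by averaging a function of several points.

\begin{proposition}
\label{range}
Let $\Psi:\R^{d+1}\to\R$ be continuous, with
$\Psi(x_0+1,\dots,x_d+1)=\Psi(x_0,\dots,x_d)+1$. Suppose that a real generator $g$
satisfies condition {\rm (i)} of Theorem~\ref{main} with $\phi(\lambda_k)$ replaced by
$\Psi(\lambda_k,\dots,\lambda_{k+d})$. Then $V^2(g)$ has the form given in
Theorem~\ref{real}{\rm (i)}.
\end{proposition}

\begin{proof}
We follow Section~\ref{nec}. Step 1 is unchanged, with the mean of $x+\Z$ equal to
$\Psi(x,x+1,\dots,x+d)$. After the normalization, $\Psi_0=\Psi-x_0$ vanishes on tuples of
consecutive integers. Let $e(x,y)$ be the sum of $\Psi_0$ over all tuples of $d+1$
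consecutive points of $(\Z\setminus\{0,\pm1\})\cup\{x,y\}$. This function is bounded and
extends continuously to $\R^2$. For large $K$ the defects in Step 2 contribute to the mean
separately. So Step 2 holds with $s(X)=x+y+e(x,y)+{\rm const}$ and gives
$|\Phi_-(f_X)|=e^{\kappa s(X)}|\Phi_+(f_X)|$, $\kappa>0$.

If $|x-y|$ exceeds a constant depending on $d$, then $e(x,y)=e_1(x)+e_1(y)$ with $e_1$
bounded and continuous. For such pairs \eqref{uv} holds with $r(x)=e^{\kappa(x+e_1(x))}$.
The proof that $|u|=|z|=r$ used only these pairs. Since $u$ and $z$ are real,
$u(x)=\pm z(x)$. By \eqref{uv} the signs at any two distant points agree, so the sign is
constant. Step 4 now gives a real straight model generator.
\end{proof}

\subsection*{Further remarks.}

1. The zeros of $B$ in Lemma~\ref{theta} form an orbit of the map $w\mapsto\sigma(qw)$.
The quotient of $\co\setminus\{0\}$ by this map is a torus in the straight case and a
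Klein bottle in the twisted case.
\medskip

2. Exponential decay was used in Steps 2 and 4, and we do not know whether it can be
weakened. Criteria which combine averages with local restrictions on the points, such as
the Schoenberg--Whitney conditions for splines, are not invariant under \eqref{equiv}.
They are outside the scope of Theorem~\ref{main}.
\medskip

3. Gaussians, secant-type functions and the functions of Theorem~\ref{new} satisfy the
conditions of Theorem~\ref{main} after every dilation. We do not know whether there are
other such functions, apart from translates, dilates, modulations and multiples of these.

\end{document}
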